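# Optimal stability of the Binet–Legendre metric and the exact regularity threshold for the Lichnerowicz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove optimal forms of two theorems of Matveev and Troyanov. First, we find the best exponent in the bi-Lipschitz stability of the Binet–Legendre metric, and show that the optimal distortion has order $(1+n(\lambda-1))^2$ rather than $\lambda^{2n}$. Second, we show that their classification of Finsler manifolds with essential conformal group holds for metrics with modulus of continuity $\omega$ if and only if $\omega$ satisfies the Dini condition. In particular, the Lichnerowicz conjecture is false for continuous Riemannian metrics, even for $C^\infty$ diffeomorphisms.

## 1. Known results and new results

Manifolds are smooth, connected and of dimension $n\ge2$. A *Minkowski norm* is a convex, positively homogeneous function that is positive away from $0$. It need not be even. A *Finsler metric* is a continuous function $F$ on $TM$ that is a Minkowski norm on each tangent space. If $\Omega_x$ is its unit ball at $x$, the *Binet–Legendre metric* $g_F$ is dual to
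$$g_F^*(\theta,\theta)=\frac{n+2}{|\Omega_x|}\int_{\Omega_x}\theta(\xi)^2\,d\xi .$$

### Stability

The basic theorem of Matveev and Troyanov [MT, Theorem 1.2] says that $F\mapsto g_F$ preserves smoothness, fixes Riemannian metrics, and commutes with linear maps and conformal changes. Its quantitative part is
$$\lambda^{-1}F_1\le F_2\le\lambda F_1\quad\Longrightarrow\quad D^{-1}g_{F_1}\le g_{F_2}\le D\,g_{F_1},\tag{1}$$
stated in [MT] and [MT2] with $D=\lambda^{2n}$. The argument in [MT] in fact gives $\lambda^{2n+2}$, the form recorded in [AF, Lemma 2.1]. For large $\lambda$, the classical comparison of a body with its inertia ellipsoid (compare [KLS]) gives $D=O(n^2\lambda^2)$.

Let $D_n(\lambda)$ be the best constant in (1). Put
$$\alpha_n=-1+\max_{0\le s\le1}\ \frac{2(n+1+n\tau)}{\tau^2}\left(\frac{n+1-\tau}{n+1+s}\right)^n,\qquad \tau=\sqrt{1+\tfrac n{n+2}(1-s)^2}.\tag{2}$$

**Theorem A.**

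1. $D_n(\lambda)\le\lambda^{2\alpha_n}$ for all $\lambda\ge1$, and no smaller exponent works. Moreover $2\alpha_n<\frac32n+1\le 2n$, and $2\alpha_n/n\to1.344\ldots$
2. There are absolute constants $c,C>0$ such that, for all $n$ and $\lambda$,
$$c\,(1+n(\lambda-1))^2\le D_n(\lambda)\le C\,(1+n(\lambda-1))^2 .$$
Also $D_n(\lambda)/\lambda^2\le n(n+1)^2/(n+2)$, with equality in the limit $\lambda\to\infty$.
3. Suppose any rule assigning scalar products to Minkowski norms fixes Euclidean norms and satisfies (1) with $D=\lambda^\beta$. Then, with $u$ uniform on $S^{n-1}$,
$$\beta\ge n\,\mathbb E\,|(n+2)u_1^2-1|=(0.967\ldots+o(1))\,n .$$

### Conformal transformations

A $C^1$ diffeomorphism $f$ is *conformal* if $f^*F=\mu F$ for a positive function $\mu$. A set of such maps is *essential* if there is no continuous positive function $\nu$ for which all of them are isometries of $\nu F$. Consider three conditions:

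- **(a)** Some conformal diffeomorphism of $(M,F)$ is essential.
- **(b)** The group of conformal diffeomorphisms is essential.
- **(c)** $(M,F)$ is conformally diffeomorphic to a Minkowski space or to the round sphere.

For smooth Riemannian metrics, (b)⇒(c) is the Lichnerowicz conjecture. It was settled by work of Obata, Alekseevskii, Ferrand and Schoen; see [Fe, Sc]. Conformal vector fields of smooth Finsler metrics were treated in [MRTZ]. The most general Finsler result I know is [MT, Theorem 7.2]: the three conditions are equivalent for $C^\infty$ partially smooth metrics, for which $g_F$ is $C^\infty$. Differentiability of individual conformal maps is known for Hölder metrics; see [LS] and [MT3, Theorem D].

A *modulus* is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is *Dini* if $\int_0^1\omega(t)\,dt/t<\infty$. We say that $F$ *has modulus $\omega$* if, locally in charts, $|F(x,\xi)-F(y,\xi)|\le C\omega(|x-y|)|\xi|$. By (1), $g_F$ then has modulus $\omega$ too.

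**Theorem B.**

1. Suppose $g_F$ is locally conformal to Riemannian metrics with Dini moduli. This holds in particular if $F$ has a Dini modulus. Then (a), (b) and (c) are equivalent.
2. For every non-Dini modulus $\omega$ and every $n\ge2$, the torus $\mathbb T^n$ has a Riemannian metric of modulus $\omega$ with an essential conformal $C^\infty$ diffeomorphism. There are also such Finsler metrics whose tangent spaces are all isometric to any prescribed Minkowski space.

I know of no earlier determination of this threshold, even for Riemannian metrics.

A weaker dichotomy survives for all continuous metrics. Call a homeomorphism *weakly conformal* if it is $W^{1,n}_{\rm loc}$ in charts and $f^*F'=\mu F$ almost everywhere, for some function $\mu\ge 0$. Let $G$ be the group of weakly conformal homeomorphisms of $(M,F)$, with the compact-open topology.

**Theorem C.** For every continuous Finsler metric, either $G$ acts properly, or there is a weakly conformal homeomorphism from $(M,F)$ onto a Minkowski space or the round sphere.

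The Riemannian dichotomy, and the capacity method used to prove it, are due to Ferrand [Fe]. We give a full proof because we need it for continuous Finsler metrics.

## 2. Proof of Theorem A

Fix a covector $\theta\ne0$. For a convex body $K$, let $\xi$ be uniform in $K$, and put $X=\theta(\xi)$ and $\sigma_K^2=\mathbb EX^2$. By duality, $D_n(\lambda)$ is the supremum of $\lambda^2\sigma_L^2/\sigma_K^2$ over convex bodies with $0$ in their interiors and
$$\lambda^{-2}K\subset L\subset K .$$

Polar coordinates about any $v\in K$ give $\xi=v+R(\zeta-v)$. Here $\zeta\in\partial K$, and $R$ is independent of $\zeta$ with density $nr^{n-1}$ on $[0,1]$.

Let $h=\max_K|\theta|$. Take $v$ with $|\theta(v)|=h$. Since
$$\min_z\mathbb E(h-zR)^2=h^2\Big(1-\frac{(\mathbb ER)^2}{\mathbb ER^2}\Big)=\frac{h^2}{(n+1)^2},$$
we get the first inequality below. Taking $v=0$ gives the second:
$$\sigma_K^2\ge\frac{h^2}{(n+1)^2},\qquad\qquad \sigma_K^2\le\frac{n}{n+2}h^2\quad\text{if }0\in K.\tag{3}$$

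For a cone with apex at height $\theta=1$ and base at height $1-c$, we have $X=1-cR$. Hence
$$\sigma^2=1-\frac{2nc}{n+1}+\frac{nc^2}{n+2}=\frac{\tau^2}{(n+1)^2},\qquad\text{where } c=1+\frac s{n+1}\tag{4}$$
and $\tau$ is given by the formula in (2). We take the origin on the axis of the cone.

### Part 2

The bound $D_n(\lambda)\le\lambda^2n(n+1)^2/(n+2)$ follows from (3). To see that it is asymptotically attained, let $K$ be the cone with $s=1$. Let $L\subset K$ be a thin cone with $0$ in its interior, apex near $0$, and base near the apex of $K$. Then $\sigma_K^2=(n+1)^{-2}$, while $\sigma_L^2$ is arbitrarily close to $n/(n+2)$. For large $\lambda$ we have $\lambda^{-2}K\subset L$.

Borell's lemma [MS, Appendix III] gives $(\mathbb E|X|^p)^{1/p}\le Cp\,\sigma_K$ for $p\ge2$, with $C$ absolute. Since $|L|\ge\lambda^{-2n}|K|$, Hölder's inequality gives $\sigma_L\le\lambda^{2n/p}Cp\,\sigma_K$. Taking $p=2+2n\log\lambda$ proves the upper bound for $\lambda\le2$. For $\lambda\ge2$ it follows from the previous paragraph.

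For the lower bound, take $K=\{(t,y)\in\mathbb R\times\mathbb R^{n-1}:|t|+|y|\le1\}$, $\theta=t$, and $L=K\cap\{|y|\le\lambda^{-2}\}$. Then $\sigma_K^2=2/((n+1)(n+2))$. In $L$, the density of $|t|$ is constant on $[0,1-\lambda^{-2}]$, so $\sigma_L^2\ge(1-\lambda^{-2})^2/3$. Thus $D_n(\lambda)\ge n^2(\lambda-1)^2/6$. Also $D_n(\lambda)\ge1$.

### Part 1: reduction to an extremal problem

Put $\psi(t)=((n+2)t^2-n)\mathbf 1_{|t|\ge1}$ and $J=\mathbb E\psi(X/\sigma)$.

Let $K$ be the unit ball of $F$, and use polar coordinates about $0$. Then $X=RY$ with $Y=\theta(u)/F(u)$, where $u\in S^{n-1}$ has density proportional to $F^{-n}$. Direct integration gives $\mathbb E\psi(Ry)=n(y^2-1)_+$. Also $\mathbb EY^2/\sigma^2=1+2/n$. Therefore
$$J=n\,\mathbb E(Y^2/\sigma^2-1)_+,\qquad n\,\mathbb E|Y^2/\sigma^2-1|=2(J-1).\tag{5}$$

For a path $F_t$ with $\varphi=\partial_t\log F_t$, differentiate $\sigma^2=\frac n{n+2}\int\theta^2F_t^{-n-2}\big/\int F_t^{-n}$. This gives
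$$\partial_t\log\sigma^2=n\,\mathbb E[(1-Y^2/\sigma^2)\varphi].\tag{6}$$

Suppose $e^{-T}F_0\le F_1\le e^TF_0$ with $T>0$. We use Nussbaum's geodesic for the Thompson metric:
$$F_t=\frac{\sinh((1-t)T)\,F_0+\sinh(tT)\,F_1}{\sinh T},\qquad 0\le t\le1.$$
These are Minkowski norms. In each direction, $F_t/F_0$ is a fixed convex combination of $e^{tT}$ and $e^{-tT}$, so $|\varphi|\le T$. By (5) and (6), the exponent $2(\sup J-1)$ works in (1).

Conversely, let $F$ be smooth and strongly convex. Let $\varphi$ be smooth and $0$-homogeneous, with $|\varphi|\le1$. Then $e^{t\varphi}F$ is a Minkowski norm for small $t$. Letting $\varphi$ approximate the sign of $1-Y^2/\sigma^2$ shows that every valid exponent is at least $2(J-1)$. Such $F$ are dense, and $J$ is continuous in $F$ by (5). So the best exponent is exactly $2(\sup J-1)$.

### Part 1: the extremal body is a cone

We maximize $J$ over all convex bodies, whether or not they contain $0$. The possible densities of $X$ are exactly those whose $(n-1)$-st root is concave on a supporting interval. This follows from Brunn's theorem and from considering bodies of revolution. Together with Dirac masses, these are the $1/n$-concave probabilities on $\mathbb R$. If $\sigma=1$, then $|X|\le n+1$ by (3).

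We use the localization theorem of Fradelizi and Guédon [FG] in the following form. Consider the $1/n$-concave probabilities $\nu$ on a compact interval with $\int(1-t^2)\,d\nu\ge0$. An upper semicontinuous linear functional on this set attains its maximum either at a Dirac mass, or at a density $f=\ell^{n-1}\mathbf 1_{[a,b]}$ such that:

- $\ell$ is affine and nonnegative on $[a,b]$, and $\int(1-t^2)f=0$;
- either $\int_a^x(1-t^2)f>0$ for all $x\in(a,b)$, or $\int_x^b(1-t^2)f>0$ for all $x\in(a,b)$.

Apply this to $\int\psi\,d\nu$ on $[-n-1,n+1]$. Admissible Dirac masses give at most $2$, whereas the Euclidean ball has $J>2$ by (5). So $J$ is maximized by such an $f$. The two conditions force exactly one of $a<-1$ and $b>1$. After a reflection, $-1\le a<1<b$.

Let $J^+\le J$ be the contribution of $\{X\ge\sigma\}$ to $J$. Equality holds at $f$, so $f$ also maximizes $J^+$. The first variation of $J^+$ at $f$, including the changes in total mass and in $\sigma$, is $\int\Lambda\,\delta f$, where
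$$\Lambda(t)=((n+2)t^2-n)\mathbf 1_{t>1}-J-B(t^2-1),\qquad B=(n+2)\int_1^bt^2f+f(1)>0 .$$
Thus $\Lambda$ is strictly decreasing in $|t|$ on $[a,1)$, and monotone on $(1,b]$. We use two kinds of variation.

- We may shorten $[a,b]$ at either end, and lengthen it at an end where $\ell>0$. So $\Lambda\ge0$ at both endpoints, with equality at an endpoint where $\ell>0$.
- We may replace $\ell$ by $(\ell+\varepsilon q)_+$ for any affine $q$. So $\int_a^b\Lambda q\,\ell^{n-2}=0$. Hence $\Lambda$ changes sign at least twice: otherwise some $q\neq0$ would make $\Lambda q\ge0$.

Suppose $a>0$ and $\ell(a)=0$. Then $f(t)/t^{n-1}$ is nondecreasing on $(0,1)$. The function $(n-(n+2)t^2)t^{n-1}$ has integral zero on $(0,1)$ and changes sign once, from $+$ to $-$. Hence
$$J-2=\int_0^1(n-(n+2)t^2)f\le0,$$
a contradiction.

Suppose $a>0$ and $\ell(a)>0$. Then $\Lambda<0$ on $(a,1)$ and $\Lambda(b)\ge0$. So $\Lambda$ changes sign at most once, again a contradiction.

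Therefore $a\le0$, and $f(t)\ge t^{n-1}f(1)$ on $[0,1]$. It follows that
$$n+2-B=(n+2)\int_a^1t^2f-f(1)\ge0,$$
so $\Lambda$ is nondecreasing on $(1,b]$. If $\ell(b)>0$, then $\Lambda\le0$ on $(1,b]$. But $\Lambda\ge0$ on $[a,0]$ and $\Lambda$ decreases on $[0,1)$, so there would be at most one sign change. We conclude that $\ell(b)=0$.

After rescaling, the maximizer is thus $X=1-cR$ with $0\le c-1\le\sigma$. By (4), this condition means $0\le s\le1$. For these cones, integration gives
$$J=\frac{2(1-\sigma)^n(1+n\sigma)}{(n+1)\sigma^2c^n},\tag{7}$$
which is the expression maximized in (2). For $s>0$ the origin is interior. So $\sup J=\alpha_n+1$ also over unit balls of Minkowski norms.

It remains to estimate $\alpha_n$. By (4), $\frac d{dc}(\sigma^2c^n)=nc^{n-1}(c-1)^2\ge0$, so $\sigma^2c^n\ge2/((n+1)(n+2))$. The numerator of (7) decreases in $\sigma$, and $\sigma\ge1/(n+1)$. Hence
$$\frac{J}{n+2}\le\frac{(2n+1)n^n}{(n+1)^{n+1}}<\frac34 .$$
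Indeed, the middle term is $20/27$ for $n=2$. For $n\ge3$, the inequality $(1+1/n)^{n+1/2}>e$ bounds it by $(2n+1)/(e\sqrt{n(n+1)})\le7/(e\sqrt{12})<3/4$. This gives $2\alpha_n<\frac32n+1$.

Finally, by (2), $\alpha_n/n$ tends to the maximum over $s\in[0,1]$ of $2(1+\tau)\tau^{-2}e^{-s-\tau}$, with $\tau^2=1+(1-s)^2$. This maximum is $0.672\ldots$

### Part 3

Let $W_d$, $d\ge2$, be the space of polynomials of degree at most $d$ on $S^{n-1}$, with the sup norm. Let $Q\subset W_d$ consist of the restrictions of quadratic forms. Denote the rule by $F\mapsto\gamma_F$, and put
$$r_t(\varphi)(u)=\frac{\gamma_{e^{t\varphi}|\cdot|}(u,u)-1}{2t}.$$
On any bounded subset of $W_d$, the map $r_t$ is defined for small $t$, takes values in $Q$, and is $(\beta/2+o(1))$-Lipschitz. For $q\in Q$, the norm $e^{tq}|\cdot|$ is within $O(t^2)$ of the Euclidean norm $\sqrt{|\cdot|^2+2tq}$, so $r_t(q)\to q$. A subsequence therefore converges to a $\beta/2$-Lipschitz retraction $W_d\to Q$.

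By Lindenstrauss's linearization theorem [BL, Chapter 7], there is then a linear projection $W_d\to Q$ of norm at most $\beta/2$. Average it over $O(n)$. Spherical harmonics of different degrees are inequivalent representations, so the average is the orthogonal projection
$$\Pi\varphi(v)=\tfrac n2\,\mathbb E\big[((n+2)\langle u,v\rangle^2-1)\varphi(u)\big].$$
As $d\to\infty$, its norm tends to $\frac n2\mathbb E|(n+2)u_1^2-1|$. As $n\to\infty$, this expectation tends to $\mathbb E|Z^2-1|=\sqrt{8/(\pi e)}$, with $Z$ standard normal. ∎

## 3. Proof of Theorem C

Write $B_r=B(0,r)\subset\mathbb R^n$. An embedding of a domain of $\mathbb R^n$ into $\mathbb R^n$ is *$K$-quasiconformal* if it lies in $W^{1,n}_{\rm loc}$ and $\|Df\|^n\le K|\det Df|$ a.e. We use these standard facts [Vä, HKM, Re].

- **(Q1)** Such maps have invertible differentials a.e., preserve null sets, and satisfy the change of variables formula and the chain rule in $W^{1,n}_{\rm loc}$. Inverses and compositions are quasiconformal. Isolated points are removable.
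- **(Q2)** A locally uniform limit $f$ of $K$-quasiconformal embeddings $f_j$ is constant or a $K$-quasiconformal embedding. In the second case, each compact subset of its image lies in the image of $f_j$ for large $j$.
- **(Q3)** Suppose $f(0)=0$ and the dilatation of $f$ on $B_r$ tends to $1$ as $r\to0$. Then $f(r\,\cdot)/|f(re_1)|$ converges locally uniformly to an orthogonal map along some sequence $r\to0$. This follows from compactness of normalized quasiconformal maps, since $1$-quasiconformal homeomorphisms of $\mathbb R^n$ are similarities.

Weakly conformal maps are locally quasiconformal in charts. By naturality of $g_F$, they are also weakly conformal for the Binet–Legendre metrics. They therefore preserve the energy
$$\mathcal E(u)=\int|du|_{g_F}^n\,d\mathrm{vol}_{g_F}.$$

Let $w_{r,R}$ equal $0$ on $B_r$, equal $1$ outside $B_R$, and be affine in $\log|z|$ in between. Its Euclidean energy is $c_n(\log(R/r))^{1-n}$, which tends to $0$ as $R/r\to\infty$.

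**Lemma 1.** Let $F_j\to F$ locally uniformly on a connected manifold $U$. Let weakly conformal embeddings $f_j:(U,F_j)\to(M,F')$ converge locally uniformly to $f:U\to M$. Then $f$ is constant or a weakly conformal embedding.

*Proof.* By (Q2) and connectedness, $f$ is constant or everywhere locally a quasiconformal embedding. Assume the latter. If $f(x)=f(y)$ with $x\ne y$, then by (Q2) the $f_j$-images of disjoint neighbourhoods of $x$ and $y$ would eventually meet. So $f$ is injective.

Work in charts at an $L^n$-Lebesgue point $x$ of $Df$. Let $\Omega,\Omega'$ be the unit balls at $x$ and $f(x)$, and put $k=|\Omega|/|\Omega'|$. The function $N(A)=\max_{\xi\in\Omega}F'(f(x),A\xi)$ is convex. Since $A\Omega\subset N(A)\Omega'$, we have $k|\det A|\le N(A)^n$. For invertible $A$, equality forces $A\Omega=N(A)\Omega'$, that is, $A$ is conformal.

Fix $\varepsilon>0$. On every sufficiently small ball $B$ about $x$, we have $N(Df_j)^n\le(1+\varepsilon)k|\det Df_j|$ a.e. for large $j$. So $f_j$ is bounded in $W^{1,n}(B)$. Weak lower semicontinuity gives
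$$\int_BN(Df)^n\le(1+\varepsilon)k\limsup_j|f_j(B)|\le(1+\varepsilon)k\,|f(\overline B)|=(1+\varepsilon)k\int_B|\det Df| .$$
Shrink $B$ and let $\varepsilon\to0$ to obtain equality at $x$. ∎

Let $\widehat M=M$ if $M$ is compact. Otherwise let $\widehat M=M\cup\{\infty\}$ be the one-point compactification. Distances and diameters below refer to a fixed metric on $\widehat M$.

**Lemma 2.** Let $u_j$ be continuous $W^{1,n}_{\rm loc}$ functions on $M$ that vanish on a fixed nonempty open set, with $\mathcal E(u_j)\to0$.

1. Each closed coordinate annulus contains concentric spheres $S_j$ with $\max_{S_j}|u_j|\to0$.
2. If $u_j=1$ on a connected set $E_j$, then $\operatorname{diam}E_j\to0$.

*Proof.* The Poincaré inequality along chains of balls gives $u_j\to0$ in $W^{1,n}_{\rm loc}$. By Fubini's theorem there are spheres with $\|u_j\|_{W^{1,n}(S_j)}\to0$. They have dimension $n-1<n$, so Morrey's inequality proves part 1.

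If part 2 fails, then along a subsequence there are $a_j,b_j\in E_j$ converging to distinct points $a\in M$ and $b\in\widehat M$. For large $j$, the set $E_j$ meets every sphere of a small fixed annulus about $a$. This contradicts part 1. ∎

We now distinguish two cases.

### Case 1: $G$ is equicontinuous as a family of maps $M\to\widehat M$

We prove properness by the argument of van Dantzig and van der Waerden. Let $f_j\in G$, $x_j\to x\in M$ and $f_j(x_j)\to y\in M$. Along a subsequence, $f_j\to f$ and $f_j^{-1}\to h$ locally uniformly, as maps into $\widehat M$. The set $U=f^{-1}(M)$ is open and contains $x$, and $h\circ f=\mathrm{id}$ on $U$.

Let $b\in M$ lie in the closure of $U$. By equicontinuity there are an open neighbourhood $W$ of $b$ and a compact $C\subset M$ such that $\gamma(b)\in C$ whenever $\gamma\in G$ and $\gamma(W)\cap W\ne\emptyset$. Pick $a\in W\cap U$. Then $f_k^{-1}f_j(a)\to a$ as $j,k\to\infty$. For a fixed large $k$ we obtain $f_j(b)\in f_k(C)$ for all large $j$. Hence $b\in U$.

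So $U=M$, and likewise $h(M)\subset M$. Thus $f$ and $h$ are inverse homeomorphisms, and $f\in G$ by Lemma 1. The action is proper.

### Case 2: $G$ is not equicontinuous at some point

Take a chart containing $\overline B_2$ in which that point is $0$.

**Step 1: rescaling, following Zalcman.** Fix $\delta>0$ and nonempty open sets $V_1,V_2\subset M$ at distance greater than $\delta$. Consider maps $\phi(z)=f(a+rz)$, with $f\in G$, on a fixed ball $B(z_0,t)$ whose image under $z\mapsto a+rz$ lies in $B_2$.

*Those maps with $\operatorname{diam}\phi(B(z_0,t))\le\delta$ are equicontinuous at $z_0$.* Indeed, take a sequence $\phi_j$ of them and $t_j\to0$. Along a subsequence, their images miss $V_1$, say. Transport $1-w_{t_j,t/2}(\cdot-z_0)$ by $\phi_j$ and extend it by zero. The energies tend to $0$, so Lemma 2 gives $\operatorname{diam}\phi_j(B(z_0,t_j))\to0$.

For $f\in G$ and $a\in\overline B_1$, put
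$$\rho_f(a)=\max\{r\le1:\operatorname{diam}f(B(a,r))\le\delta\}.$$
This function of $a$ is positive and $1$-Lipschitz. By the preceding paragraph, there are $f_j$ with $\rho_{f_j}(0)\to0$. Let $a_j$ maximize $(1-|a|)/\rho_{f_j}(a)$. The maximum $m_j$ tends to infinity, and $r_j=\rho_{f_j}(a_j)\to0$.

Put $\phi_j(z)=f_j(a_j+r_jz)$. For large $j$, the definition of $r_j$ and the maximality give
$$\operatorname{diam}\phi_j(B_1)=\delta,\qquad \operatorname{diam}\phi_j(B(z,\tfrac12))\le\delta\quad\text{for }|z|\le m_j/2.$$
Along a subsequence, $a_j\to a$ and $\phi_j$ converges locally uniformly to a nonconstant map $\phi:\mathbb R^n\to\widehat M$. The metrics $F(a_j+r_jz,\cdot)$ converge to the Minkowski norm $N=F(a,\cdot)$.

If $\phi$ were constant on a component of $\phi^{-1}(M)$, that component would be closed, hence all of $\mathbb R^n$. So by Lemma 1, $\phi$ is a weakly conformal embedding on each component.

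**Step 2: $\phi$ omits $\infty$.** Suppose $\phi(b)=\infty$, so that $M$ is noncompact. Translate coordinates so that $\overline B_r\subset\phi^{-1}(M)$ for some $r>0$. By (Q2), $\phi_j(B_{r/2})\subset\phi_k(B_r)$ for all large $j,k$.

Choose $R_k\to\infty$ with $\phi_k$ defined on $B_{R_k+1}$. Put $Z_k=\phi_k(\overline B_{R_k})$, and let $u_k=w_{r,R_k}\circ\phi_k^{-1}$, extended by $1$. Choose $j=j(k)\ge k$ with $\phi_j(b)\notin Z_k$.

The functions $u_k\circ\phi_{j(k)}$ on $B_{|b|+3}$ vanish on $B_{r/2}$, and their energies tend to $0$. Apply Lemma 2 to this ball. For large $k$ it gives $t>|b|$ with $\phi_j(\partial B_t)\subset Z_k$.

The set $M\setminus Z_k$ is connected, because each of its components meets the connected collar $\phi_k(B_{R_k+1}\setminus\overline B_{R_k})$. It contains $\phi_j(b)$ and misses $\phi_j(\partial B_t)$, so it lies in $\phi_j(B_t)$. Then $M=Z_k\cup\phi_j(\overline B_t)$ is compact, a contradiction.

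**Step 3: the image of $\phi$.** We now have a weakly conformal embedding $\phi:(\mathbb R^n,N)\to M$. Apply Lemma 2 to $w_{1,k}\circ\phi^{-1}$, extended by $1$. It gives $\operatorname{diam}\phi(\mathbb R^n\setminus B_k)\to0$.

So $\phi(z)$ tends to a point $p\in\widehat M\setminus\phi(\mathbb R^n)$ as $z\to\infty$. The image of $\phi$ is open and closed in the connected set $M\setminus\{p\}$, and hence equals it. If $p=\infty$, we are done.

**Step 4: if $p\in M$, then $N$ is Euclidean.** Choose coordinates centred at $p$, and linear coordinates on $\mathbb R^n$, in which $g_F(p)$ and $g_N$ are standard. Let $\iota(z)=z/|z|^2$.

The map $\iota\circ\phi^{-1}$ extends over $0$ and satisfies the hypothesis of (Q3). So suitable positive multiples of $\phi^{-1}(r\,\cdot)$ converge on $\mathbb R^n\setminus\{0\}$ to $\iota\circ O$, with $O$ orthogonal. By Lemma 1, this limit is conformal from the norm $F(p,\cdot)$ to $N$.

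We finish as in [MT, Theorem 4.1]. The differentials of $\iota\circ O$ on the unit sphere are the maps $SO$, with $S$ an arbitrary reflection in a hyperplane through $0$. They preserve the Binet–Legendre scalar products, so their conformal factors equal $1$. Thus $N\circ S$ is independent of $S$. Consequently $N$ is invariant under all rotations, and so is Euclidean.

By (Q1), $\phi$ extends to a weakly conformal homeomorphism from the round sphere onto $M$. ∎

## 4. Proof of Theorem B(1)

We use the stability theorem with sharp linear order:

**(S)** There are $\rho\in(0,\frac14)$ and $\varepsilon_0,C>0$, depending only on $n$, with the following property. If $\varepsilon\le\varepsilon_0$, every sense-preserving $(1+\varepsilon)$-quasiconformal embedding $u:B_1\to\mathbb R^n$ factors on $B_{4\rho}$ as $u=\Phi\circ w$, with $|w-\mathrm{id}|\le C\varepsilon$. Here $\Phi$ is Möbius if $n\ge3$ and holomorphic if $n=2$.

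For $n\ge3$ this is Reshetnyak's theorem [Re, Chapter 4]. For $n=2$, take for $w$ the principal solution of the Beltrami equation whose coefficient is that of $u$, extended by zero [Ah, Chapter V].

**Lemma 3.** There are $\kappa\in(0,\frac14]$ and $\gamma,C>0$ with the following property. Let $u:B_1\to\mathbb R^n$ be a $(1+\varepsilon)$-quasiconformal embedding with $u(0)=0$ and $|u-\mathrm{id}|\le\delta$, where $\varepsilon,\delta\le\gamma$. Then there is a linear similarity $S$ with $\|S-I\|\le C(\delta+\varepsilon)\le\frac12$ and
$$\sup_{z\in B_1}|\kappa^{-1}S^{-1}u(\kappa z)-z|\le\tfrac12\delta+C\varepsilon .$$

*Proof.* For small $\gamma$, the map $u$ is sense-preserving, and (S) applies with $w(B_{4\rho})\supset B_{3\rho}$. Hence $|\Phi-\mathrm{id}|\le\delta+C\varepsilon$ on $B_{3\rho}$. It follows that
$$\|\Phi-\mathrm{id}\|_{C^2(B_{2\rho})}\le C(\delta+\varepsilon).$$
For $n=2$ this is Cauchy's estimate. For $n\ge3$, write $\Phi=\exp V$ with $V$ small, and use the equivalence of norms on the finite-dimensional Möbius Lie algebra.

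Put $S=D\Phi(0)$. Since $\Phi(w(0))=0$, Taylor's formula gives
$$|u(z)-Sz|\le C\varepsilon+C\kappa^2(\delta+\varepsilon)\qquad\text{for }|z|\le\kappa\le\rho.$$
Choose $\kappa$ small, and then $\gamma$ small. ∎

**Proposition 4.** Let $g,g'$ be Riemannian metrics on domains of $\mathbb R^n$ with a Dini modulus $\omega$. Every weakly conformal embedding $f$ between them is a $C^1$ diffeomorphism onto its image. Moreover, $Df(x)$ is jointly continuous in $x$ and $f$, where $f$ varies among such maps with the compact-open topology.

*Proof.* We use a Campanato-type iteration. Normalize at $x$ by setting
$$f_x(y)=g'(f(x))^{1/2}\big(f(x+g(x)^{-1/2}y)-f(x)\big).$$
Fix a pair $(f^0,x^0)$. By (Q3) there are $r>0$ and a linear similarity $T_0$ such that $s=\max(r,2r\|T_0\|)$ is as small as we wish and
$$\sup_{z\in B_1}|(rT_0)^{-1}f_x(rz)-z|<\gamma\tag{8}$$
for $(f,x)=(f^0,x^0)$. With the same $r$ and $T_0$, (8) holds for all nearby pairs $(f,x)$. All estimates below are uniform in these pairs. We may assume $\gamma\le1$.

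Put $r_k=\kappa^kr$. We construct similarities $T_k$ with $\|T_k\|\le2^k\|T_0\|$ such that
$$u_k(z)=(r_kT_k)^{-1}f_x(r_kz)$$
is within $\delta_k\le\gamma$ of the identity on $B_1$. Start with $\delta_0=\gamma$.

Given $T_k$, both $B_{r_k}$ and $f_x(B_{r_k})$ lie in $B_{2^{-k}s}$. Therefore $u_k$ is $(1+\varepsilon_k)$-quasiconformal with $\varepsilon_k=C_1\omega(2^{-k}s)$, where $C_1$ does not depend on $k$ or $s$. For small $s$, Lemma 3 applies and gives $S_k$. Set
$$T_{k+1}=T_kS_k,\qquad\delta_{k+1}=\tfrac12\delta_k+C\varepsilon_k\le\gamma .$$

The Dini condition gives $\sum\varepsilon_k<\infty$, and hence $\sum\delta_k<\infty$. Since $\|S_k-I\|\le C(\delta_k+\varepsilon_k)$, the $T_k$ converge at a uniform rate to an invertible map $T$. For $r_{k+1}\le|y|<r_k$,
$$\frac{|f_x(y)-Ty|}{|y|}\le\kappa^{-1}\|T_k\|\delta_k+\|T_k-T\|\longrightarrow0 .$$

So $f$ is differentiable at $x$ with invertible derivative. Its difference quotients converge uniformly for $(f,x)$ near $(f^0,x^0)$. They are continuous in $(f,x)$, and hence so is $Df(x)$. ∎

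Now assume the hypothesis of Theorem B(1). The implication (a)⇒(b) is trivial. For (c)⇒(a), both model spaces have a conformal diffeomorphism with a fixed point at which the differential is $\frac12I$. Such a map is essential.

Suppose (c) fails. Apply Proposition 4 to local Dini representatives of the conformal classes of the Binet–Legendre metrics. It shows that $G$ consists of conformal $C^1$ diffeomorphisms. It also shows that a weakly conformal homeomorphism onto a model space would be a conformal diffeomorphism. By Theorem C, $G$ therefore acts properly.

Let $C_k$ be a compact exhaustion of $M$. Choose continuous, compactly supported functions $\chi_k\ge0$ that are positive on $C_k$. Define $\nu_k$ by
$$\nu_k(x)F(x,\xi)=\sup_{f\in G}\ \chi_k(f(x))\,F(f(x),df_x\xi).$$
Then $\nu_kF$ is $G$-invariant and $\nu_k\ge\chi_k$. For $x$ in a compact set, only a compact set of maps $f$ contributes. So $\nu_k$ is finite and continuous by Proposition 4.

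Choose $c_k>0$ with $c_k\nu_k\le2^{-k}$ on $C_k$. The function $\nu=\sum c_k\nu_k$ is continuous and positive, and $G$ acts by isometries of $\nu F$. Thus (b) fails. ∎

## 5. Proof of Theorem B(2)

Let $\omega$ be non-Dini, so that $\sum_i\omega(2^{-i})=\infty$. For matrix-valued functions on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, put
$$\|P\|_\omega=\sup\|P\|+\sup_{x\ne y}\frac{\|P(x)-P(y)\|}{\omega(d(x,y))}.$$
This is a Banach algebra norm. It is finite on smooth functions, and composition with a fixed smooth diffeomorphism is a bounded operator. Let $R_t$ be translation by $te_1$.

**Lemma 5.** For every integer $q\ge1$ and every $\eta>0$, there is a smooth diffeomorphism $h$ of $\mathbb T^n$ such that:

1. $h$ commutes with $R_{1/q}$;
2. $Dh$ is a positive scalar function times $I+E$, where $\|E\|_\omega<\eta$;
3. $h(0)=0$, $\|Dh(0)\|<\eta$, and $h$ is the identity near $e_1/(2q)$.

*Proof.* Fix a nonzero smooth function $b\ge0$ supported in $(1,2)$, and fix $i_0$ with $2^{1-i_0}<1/(4q)$. Put
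$$a(t)=\varepsilon\sum_{i=i_0}^{i_1}\omega(2^{-i})\,b(2^it),\qquad A(r)=\int_r^\infty a(t)\frac{dt}t,\qquad h_*(x)=e^{-A(|x|)}x .$$
The map $h_*$ is a smooth diffeomorphism of $\mathbb R^n$. It is linear near $0$ and is the identity outside $B_{1/(4q)}$. Its derivative is
$$Dh_*=e^{-A}(I+E_*),\qquad E_*(x)=a(|x|)\frac{xx^{\mathsf T}}{|x|^2}.$$
With $C$ independent of $i_1$, we have
$$\|E_*(x)\|\le C\varepsilon\,\omega(|x|),\qquad\|\nabla E_*(x)\|\le C\varepsilon\,\omega(|x|)/|x| .$$

These bounds imply $\|E_*(x)-E_*(y)\|\le C'\varepsilon\,\omega(|x-y|)$. If $|x-y|\ge|x|/2$, use the first bound and the subadditivity of $\omega$. Otherwise, integrate the second bound along the segment from $x$ to $y$, using that $\omega(t)/t$ is nonincreasing.

Define $h$ by placing a copy of $h_*$ at each of the points $je_1/q$. The supports are disjoint, so $\|E\|_\omega\le C''\varepsilon$. Fix $\varepsilon<\eta/C''$. Since $A(0)\to\infty$ as $i_1\to\infty$, we can then arrange $e^{-A(0)}<\eta$. ∎

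We now use the Anosov–Katok method [AK]. Fix a complete metric on $\mathrm{Diff}^\infty(\mathbb T^n)$. We construct smooth diffeomorphisms $H_k$, rational numbers $t_k$, and maps
$$f_k=H_k^{-1}R_{t_k}H_k .$$
We also construct nested closed balls $\mathcal B_k$ centred at $f_k$, with positive radii at most $2^{-k}$. For $k\ge1$ we require:

- **(i)** $DH_k$ is a positive scalar function times a matrix field $P_k$, and $\|P_k-P_{k-1}\|_\omega\le2^{-k-1}$.
- **(ii)** There are an integer $N_k$ and a point $x_k$ such that $\|Df^{N_k}(x_k)\|<1/k$ for all $f\in\mathcal B_k$.

Start with $H_0=\mathrm{id}$, $P_0=I$ and $t_0=0$.

Given $t_{k-1}=p/q$, take $h$ from Lemma 5 and set
$$H_k=h\circ H_{k-1},\qquad P_k=(I+E\circ H_{k-1})P_{k-1},\qquad x_k=H_{k-1}^{-1}(0).$$
For small $\eta$, condition (i) holds. By Lemma 5(3), for small $\eta$ we also have
$$\|D(H_k^{-1}R_{1/(2q)}H_k)(x_k)\|\le\eta\,\sup\|DH_{k-1}^{-1}\|\,\sup\|DH_{k-1}\|<1/k .\tag{9}$$

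With $H_k$ fixed, put $t_k=p/q+1/(2q^2m)$ and $N_k=qm$, for a positive integer $m$. Then $f_k^{N_k}=H_k^{-1}R_{1/(2q)}H_k$. Since $h$ commutes with $R_{p/q}$, we have $f_k\to f_{k-1}$ in $C^\infty$ as $m\to\infty$. Choose $m$ so that $f_k$ lies in the interior of $\mathcal B_{k-1}$. By (9), a sufficiently small ball $\mathcal B_k\subset\mathcal B_{k-1}$ satisfies (ii). This completes the induction.

The $f_k$ converge to a smooth diffeomorphism $f\in\bigcap\mathcal B_k$. The $P_k$ converge to a field $P$ with $\|P-I\|_\omega\le\frac12$, so $P$ is everywhere invertible.

Differentiating $H_k\circ f_k=R_{t_k}\circ H_k$ shows that $P_k(f_k(x))\,Df_k(x)\,P_k(x)^{-1}$ is a positive scalar matrix. In the limit,
$$P(f(x))\,Df(x)=\mu(x)P(x),\qquad\mu(x)>0 .$$
For any Minkowski norm $N$, the metric $F(x,\xi)=N(P(x)\xi)$ therefore has modulus $\omega$, and $f$ is conformal for it. It is Riemannian when $N$ is Euclidean.

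On a compact manifold, the iterates of an isometry of a continuous Finsler metric have derivatives bounded below uniformly. By (ii), $f$ is not an isometry of any continuous Finsler metric. So (a) and (b) hold. Condition (c) fails, because $\mathbb T^n$ is homeomorphic to neither $\mathbb R^n$ nor $S^n$. ∎

## References

- [AF] G. Aishwarya, D. Faifman, *Stability in the Banach isometric conjecture and nearly monochromatic Finsler surfaces*, arXiv:2405.02440.
- [Ah] L. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., AMS, 2006.
- [AK] D. Anosov, A. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970).
- [BL] Y. Benyamini, J. Lindenstrauss, *Geometric Nonlinear Functional Analysis*, AMS, 2000.
- [Fe] J. Ferrand, *The action of conformal transformations on a Riemannian manifold*, Math. Ann. 304 (1996).
- [FG] M. Fradelizi, O. Guédon, *The extreme points of subsets of s-concave probabilities and a geometric localization theorem*, Discrete Comput. Geom. 31 (2004), 327–335.
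- [HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford, 1993.
- [KLS] R. Kannan, L. Lovász, M. Simonovits, *Isoperimetric problems for convex bodies and a localization lemma*, Discrete Comput. Geom. 13 (1995).
- [LS] T. Liimatainen, M. Salo, *n-harmonic coordinates and the regularity of conformal mappings*, arXiv:1209.1285.
- [MRTZ] V. Matveev, H.-B. Rademacher, M. Troyanov, A. Zeghib, *Finsler conformal Lichnerowicz–Obata conjecture*, Ann. Inst. Fourier 59 (2009), 937–949.
- [MS] V. Milman, G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, 1986.
- [MT] V. Matveev, M. Troyanov, *The Binet–Legendre metric in Finsler geometry*, Geom. Topol. 16 (2012), 2135–2170.
- [MT2] V. Matveev, M. Troyanov, *Completeness and incompleteness of the Binet–Legendre metric*, arXiv:1408.6401.
- [MT3] V. Matveev, M. Troyanov, *The Myers–Steenrod theorem for Finsler manifolds of low regularity*, Proc. Amer. Math. Soc. 145 (2017), 2699–2712.
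- [Re] Yu. Reshetnyak, *Stability Theorems in Geometry and Analysis*, Kluwer, 1994.
- [Sc] R. Schoen, *On the conformal and CR automorphism groups*, Geom. Funct. Anal. 5 (1995).
- [Vä] J. Väisälä, *Lectures on n-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, 1971.
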